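# Uniqueness of embeddings in codimension two

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We work over $\mathbb C$. Smooth surfaces in $\mathbb P^4$ and smooth threefolds in $\mathbb P^5$ are always assumed irreducible and non-degenerate.

Ellingsrud and Peskine [13] proved that a smooth surface of large degree in $\mathbb P^4$ is of general type. Braun, Ottaviani, Schneider and Schreyer [6] proved the same for threefolds in $\mathbb P^5$. The exceptions have been studied through explicit constructions, as in Decker–Ein–Schreyer [10] and Popescu [24], and through degree bounds [5], [8], [11].

These theorems say that an embedding of large degree strongly constrains the abstract variety. We ask whether, conversely, the abstract variety determines the embedding. For hypersurfaces this is the subject of the theorem of Matsumura and Monsky [23]. In codimension two and dimension at least four the answer is yes, because the hyperplane class generates the Picard group [20] and the variety is linearly normal [27]. For threefolds and surfaces the Picard group may be larger, and the canonical class need not be proportional to the hyperplane class. We prove the following.

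**Theorem 0.1.** *There is an integer $d_0$ with the following property. If $X,X'\subset\mathbb P^5$ are smooth threefolds and $\deg X\ge d_0$, then every isomorphism $X\to X'$ is induced by a projectivity.*

Thus, apart from finitely many families of threefolds, a smooth variety of dimension at least three has at most one non-degenerate embedding in codimension two up to projectivities, and all its automorphisms are then linear.

**Theorem 0.2.** *There is a constant $c$ with the following property. Let $S\subset\mathbb P^4$ be a smooth surface of degree $d$ on a hypersurface of degree $s$, with $d\ge cs^3$. Then every birational map from $S$ to a smooth surface in $\mathbb P^4$ is induced by a projectivity.*

Some bound is necessary in both statements. A general intersection of $n+4$ divisors of type $(1,1)$ in $\mathbb P^{n+2}\times\mathbb P^{n+2}$, for $n=2,3$, is embedded by both projections, with degree $15$ or $21$ respectively. The two hyperplane classes are distinct.

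We do not compute $d_0$ or $c$. We do not settle the case of surfaces with $d<cs^3$, nor the question, recalled in [24], of the exact degree bound for surfaces not of general type.

Let $s$ be the least degree of a hypersurface containing the variety. The proof has three parts:

- A second embedding is shown to have degree at most about $d$ on a curve section. This uses the canonical class when $s^3\ll d$, and the self-intersection formula for the remaining threefolds.
- When $s^2\ll d$, such a linear series is excluded by applying Bogomolov's theorem twice.
- When $s$ is comparable to $\sqrt d$, a count of formal functions shows that a pencil of this degree on a threefold is cut by hypersurfaces of degree $O(d^{1/3})$. Excess intersection then forces these to be hyperplanes.

The closest earlier result I know is that of Ciliberto and Lazarsfeld [7] on the uniqueness of the embedding series of certain space curves. The positivity argument in Lemma 1.5 comes from [13], [6] and Ellia–Franco–Gruson [12]. Lemma 2.1 is a standard extension argument for pencils (see Serrano [26] and Lazarsfeld [21]), and Lemma 2.2 is in the spirit of Coppens and Kato [9]. The estimate for $\chi$ in Lemma 3.1 follows [5] and [8]. Counting formal functions along a subvariety goes back to Hartshorne [18], and Bost and Charles [3] use it to bound the degree of a field extension.

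## 1. Preliminaries

**Notation.** Let $X\subset\mathbb P^{n+2}$ be smooth of dimension $n\in\{2,3\}$ and degree $d$, and let $s$ be as above. Let $S$ be a general surface section, with $S=X$ if $n=2$. Let $C$ be a general curve section, of genus $\pi$. We write $H$ and $K$ for the hyperplane and canonical classes, $N$ for the normal bundle, and $\deg A=AH^{n-1}$. Put
$$D=c_1(N)=K+(n+3)H,\qquad e=\frac{\deg D}{d}=4+\frac{2\pi-2}{d}.$$
The bundle $N(-1)$ is globally generated. The double point class $(d+1)H-D$ is nef [1], so $e\le d+1$. Primed letters refer to a second variety $X'$.

Both theorems are proved by contradiction along a sequence of varieties with $d\to\infty$. The symbols $o$ and $O$ refer to such a sequence, and conclusions are asserted for all sufficiently late terms.

**Double point formula.** The relation $c_2(N)=dH^2$ reads
$$2K^2-12\chi(\mathcal O_X)=d^2-10d-5HK\qquad(n=2),\tag{1.1}$$
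$$K^2-c_2(X)=(d+21)H^2-6HD\qquad(n=3).\tag{1.2}$$

**Hodge index.** On an integral projective surface with a nef and big class $h$, put $\|A\|^2=(Ah)^2/h^2-A^2$. Then
$$\Big|AB-\frac{(Ah)(Bh)}{h^2}\Big|\le\|A\|\,\|B\|.\tag{1.3}$$
If $A$ is nef, then $\|A\|\le Ah/\sqrt{h^2}$. Hence $(AB)h^2\le 2(Ah)(Bh)$ for nef $A$ and $B$. On $(S,H)$ we set $\theta=\|D\|/\sqrt d$, so that $D^2H^{n-2}=(e^2-\theta^2)d$.

**Halphen's bound.** Let $Z$ be a general plane section of $X$, and put $c_i=h^1(\mathcal I_Z(i))$. Suppose $1\le t\le s$ and $t^2<d$. The lifting theorems [17], [25] show that $Z$ lies on no curve of degree less than $t$, and [16] gives
$$\pi\le\sum_{i\ge1}c_i\le 1+\frac{d^2}{2t}+\frac{(t-4)d}{2},\qquad\text{hence}\qquad e\le \frac dt+t.\tag{1.4}$$

**Lemma 1.5.**

*a) One has $e\ge d/s$.*

*b) If $\mathcal I_\Xi(B)$ is a quotient of $N$, with $\operatorname{codim}\Xi\ge2$, then $\deg B\ge d^2/(e+\theta)$.*

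*c) If $n=3$, then $\theta^2\le e(e-d/s)$ and $\theta^2\le e(e-\sqrt{2d})$. In particular $e^2\ge 2d$.*

*d) If $n=3$ and $\operatorname{Sym}^\nu N^*\otimes\mathcal O(M)$ has a non-zero section, then $\nu ed^2\le M(D^2-dH^2)$.*

*Proof.* The tautological class $\xi$ on $\mathbb P(N)$ is ample and satisfies $\xi(D-\xi)=dH^2$. A non-zero section of $\operatorname{Sym}^\nu N^*\otimes\mathcal O(M)$ makes the class $\nu(\xi-D)+M$ effective. Intersecting with $\xi^3$ gives d).

Let $F$ be an equation of degree $s$ vanishing on $X$. By minimality, $dF$ is a non-zero section of $N^*(s)$, so $\xi-D+sH$ is effective. Intersecting with $\xi^2H^{n-2}$ gives a).

For $n=3$, intersecting with $\xi^2D$ gives $sD^2H\ge ed^2$. Moreover $0\le\xi^4=D^3-2ed^2$, so
$$(D^2H)^2\ge D^3\cdot DH^2\ge2e^2d^3.$$
These two estimates are c).

For b), restrict to $S$. Since $\mathcal I_\Xi(B)$ is globally generated, $B$ is nef and $\Xi$ has length at most $B^2$. By (1.3),
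$$d^2=(D-B)B+\operatorname{length}\Xi\le DB\le(e+\theta)\deg B.\qquad\square$$

**Lemma 1.6.** *Let $\Lambda,\Lambda'$ be linear systems of the same dimension on $X$, with integral general members. If a general member of $\Lambda$ is contained in a member of $\Lambda'$, then $\Lambda=\Lambda'$.*

*Proof.* The closed set $\{(Y,Y'):Y\le Y'\}$ dominates $\Lambda$ and has finite fibres over $\Lambda'$. It therefore maps onto $\Lambda'$. A general $Y'$ is integral, so it belongs to $\Lambda$. $\square$

## 2. Linear series of low degree on the curve section

For an integral curve, $\delta$ denotes the difference between its arithmetic and geometric genera. Degrees of functions are taken on the normalization.

**Lemma 2.1.** *Let $\Sigma$ be a smooth projective surface, $h$ a nef and big class, and $Y\subset\Sigma$ an integral curve. Let $f$ be a non-constant rational function of degree $a$ on $Y$, with $Y^2>4(a+\delta)$. Then $f$ extends to a rational function on $\Sigma$ whose polar divisor $G$ is nef and satisfies*
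$$2Gh<Yh,\qquad G(Y-G)\le a+\delta .$$

*Proof.* The pair $(f,1)$ maps $\mathcal O_\Sigma^2$ onto a torsion-free sheaf $\mathcal A$ of rank one on $Y$, with $\chi(\mathcal A)-\chi(\mathcal O_Y)\le a+\delta$. Let $E$ be the dual of the kernel. It is a vector bundle with $c_1=Y$ and $c_2\le a+\delta$.

By Bogomolov's theorem [2], $E$ has a quotient $\mathcal I_\Xi(G)$ satisfying the two inequalities. The composite $\mathcal O^2\to E\to\mathcal O(G)$ gives sections $g_0,g_1$ which generate outside $Y\cup\Xi$. They do not both vanish on $Y$, since $Gh<Yh$. So they have no common divisor, and $G$ is nef. Along $Y$ they satisfy $fg_0+g_1=0$. $\square$

**Lemma 2.2.** *Let $Y$ be an integral plane curve of degree $s\ge2$ with $\delta\le s^2/2500$. On its normalization, every non-constant function has degree at least $s/2$, and every linear series of degree at most $1.02s$ has dimension at most $2$.*

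*Proof.* If $s<50$, then $Y$ is smooth and $1.02s<s+1$. The statement is then Max Noether's theorem, or Riemann–Roch for $s\le3$.

Let $s\ge50$ and let $f$ have degree $a\le1.02s$. By Lemma 2.1, $f$ is a quotient of coprime forms of some degree $j<s/2$. At the base points of this pencil, including infinitely near ones, let $\mu_p$ be the multiplicity of the pencil and $m_p$ that of $Y$. Then $\sum\mu_p^2=j^2$ and $\sum m_p(m_p-1)\le2\delta$. By Cauchy–Schwarz,
$$a=js-\sum m_p\mu_p\ge js-j^2-j\sqrt{2\delta}\ge j(0.97s-j).$$
This forces $j=1$ and $a\ge s/2$.

Consequently the general moving divisor of a series of degree at most $1.02s$ is contained in a line section. Each line section contains finitely many divisors, so the series has dimension at most $2$. $\square$

**Proposition 2.3.** *Suppose $s^2=o(d)$ and $\theta=o(e)$. Then every non-constant function on $C$ has degree at least $d/3$. Every base point free series on $C$ of degree at most $1.01d$ has dimension at most $3$.*

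*Proof.* By (1.4) and Lemma 1.5 a), $e=(1+o(1))d/s$. Let $\Gamma_0$ be the divisorial zero locus of $dF\in H^0(N^*(s))$. Lemma 1.5 b), with $B=sH-\Gamma_0$, gives
$$\deg\Gamma_0=o(sd).$$

We first study the surface $\{F=0\}$ in the $\mathbb P^3$ spanned by $C$. It is integral and generically smooth along $C$. Let $\Sigma$ be the minimal resolution of its normalization and $h$ the hyperplane class. We identify $C$ with its strict transform.

Write $K_\Sigma=(s-4)h-\Delta$, where $-\Delta$ is locally the divisor of the pulled-back residue form $dx\wedge dy/F_z$. The divisor $\Delta$ is effective by the negativity lemma: it maps to the conductor, and $K_\Sigma$ is relatively nef. Multiplying the residue form by any partial derivative of $F$ makes it regular, so every partial derivative vanishes on $\Delta$. Hence
$$0\le\Delta C\le\deg\Gamma_0 .$$

Adjunction gives $C^2=(e-s)d+\Delta C\ge d^2/s-sd$, so $\|C\|^2\le sd$. By (1.3), uniformly for nef classes $G$,
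$$GC=\Big(\frac ds+O(\sqrt d)\Big)Gh=(1+o(1))\frac ds\,Gh.\tag{2.4}$$

The class $P=K_\Sigma+3h$ is nef by the cone theorem, because $K_\Sigma$ is non-negative on the curves contracted by $h$. We have $PC=(s-1)d-o(sd)$, so (2.4) gives $Ph=s(s-1)-o(s^2)$. A general plane section $Y$ of $\{F=0\}$ therefore has
$$2\delta=s(s-1)-Ph=o(s^2).$$
Lemma 2.2 applies to its normalization $\widetilde Y\subset\Sigma$.

Now let $f$ be a non-constant function on $C$ of degree $a\le1.01d$. Since $C^2>4a$, Lemma 2.1 extends it to a function $\tilde f$ on $\Sigma$. Its polar divisor $G$ satisfies $Gh<d/2$ and
$$(1+o(1))\frac ds\,Gh-\frac{(Gh)^2}{s}\le GC-G^2\le a.$$
This gives first $Gh\le3s$, and then
$$Gh\le(1+o(1))\,sa/d\le1.02s.$$
The restriction of $\tilde f$ to $\widetilde Y$ is non-constant of degree $Gh$. So $Gh\ge s/2$, and $a\ge d/3$.

A non-zero function on $\Sigma$ with polar degree less than $d$ cannot vanish on $C$. The extensions $\tilde f$ are therefore unique and preserve linear relations. A base point free series of degree at most $1.01d$, viewed as a space of functions, thus extends to a vector space $U$ of functions on $\Sigma$. Let $G$ be the polar divisor of a general element. Then $U\subset H^0(G)$ and $Gh\le1.02s$.

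The restriction of $U$ to $\widetilde Y$ has dimension at most $3$. Its kernel lies in $H^0(G-h)$. This space has dimension at most $1$, since $(G-h)h<s/2$. Hence $\dim U\le4$. $\square$

**Corollary 2.5.** *Suppose $s^2=o(d)$ and $\theta=o(e)$. Let $\Lambda'$ be a linear system on $X$ of dimension $n+2$, whose general member is integral of degree at most $1.01d$. Then $\Lambda'$ is the system of hyperplane sections.*

*Proof.* By Lemma 1.6 it suffices to show that a general hyperplane section lies in a member of $\Lambda'$. For $n=2$ this follows at once from Proposition 2.3.

For $n=3$, suppose that no member contains $S$. Then $\Lambda'|_S$ has dimension $5$, so at least a pencil of its members contains $C$. The residual pencil induces a non-constant function of degree at most $0.01d$ on another general curve section. This contradicts Proposition 2.3. $\square$

## 3. Varieties on a hypersurface of low degree

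In this range the canonical class is nearly proportional to $H$.

**Lemma 3.1.** *Suppose $s^3=o(d)$. Then $\theta=o(e)$ and $D^n=(1+o(1))e^nd$. Moreover $K-(1-o(1))eH$ is pseudo-effective.*

*Proof.* Let $n=2$, and put $\gamma=\sum_{i\ge1}c_i-\pi$. By (1.4) and Lemma 1.5 a), $\gamma\le sd/2$.

The Hilbert functions satisfy $h_S(k)-h_S(k-1)\ge h_C(k)$ and $h_C(k)-h_C(k-1)\ge d-c_k$. Summing the first inequality gives
$$\chi(\mathcal O_S)-1\ge\sum_{k\ge1}\big(h_C(k)-(dk+1-\pi)\big).$$
The summands vanish for $k>d$ by [15]. By the second inequality, the $k$-th summand is at least $\sum_{i>k}c_i-\gamma$. Since $Z$ lies on an integral curve of degree $s$, we have $c_i\ge d-si-1$. Therefore
$$\chi(\mathcal O_S)\ge\sum_{i\ge1}(i-1)c_i-d\gamma\ge(1-o(1))\frac{d^3}{6s^2}.$$
By (1.1), $K^2$ and $D^2$ both equal $6\chi+O(d^2)$. Since $D^2\le e^2d$, both are $(1+o(1))e^2d$. In particular $\theta=o(e)$.

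Let $n=3$. Put $D_0=D-eH$ and $\beta=-D_0^2H=\theta^2d$. Lemma 1.5 c) and (1.4) give $\theta^2\le es$, so $\theta=o(e)$ and $\beta=O(d^2)$.

With $\rho=2d+2-e$, the class $Q=\rho H-D_0$ is ample. The Hodge inequality $(QD_0^2)(QH^2)\le(QD_0H)^2$ reads
$$D_0^3\ge-\rho\beta-\frac{\beta^2}{\rho d}=-O(d^3).$$
Thus $e^3d\ge D^3=e^3d-3e\beta+D_0^3\ge e^3d-O(d^3)$. The error is negligible, because $e^3d\ge d^4/s^3$.

For the last assertion we use Diskant's inequality [4]. If $A,B$ are nef and big, and $t$ is the largest number with $A-tB$ pseudo-effective, then
$$\big((A^{n-1}B)^{\frac1{n-1}}-t(B^n)^{\frac1{n-1}}\big)^n\le(A^{n-1}B)^{\frac n{n-1}}-A^n(B^n)^{\frac1{n-1}}.$$
For $A=D/e$ and $B=H$ this gives $t\ge1-o(1)$. Finally, $K=D-(n+3)H$ and $e\to\infty$. $\square$

**Proposition 3.2.** *Suppose $s^3=o(d)$ and $s'^3=o(d')$. Then every birational map $X\dashrightarrow X'$ is induced by a projectivity.*

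*Proof.* By symmetry we may assume $e\le e'$. Take a common resolution $p:\widehat X\to X$, $q:\widehat X\to X'$. The divisor $K_{\widehat X}-q^*K'$ is effective. By Lemma 3.1, the class $K_{\widehat X}-(1-o(1))e'q^*H'$ is therefore pseudo-effective. Intersecting with $p^*H^{n-1}$ gives
$$(1-o(1))\,e'\deg(p_*q^*H')\le\deg K\le ed.$$
So the transform of the hyperplane system of $X'$ has degree at most $(1+o(1))d$, and Corollary 2.5 applies. $\square$

*Proof of Theorem 0.2.* If the theorem fails, there is a sequence of non-linear birational maps $S\dashrightarrow S'$ with $s^3=o(d)$. By Proposition 3.2 it suffices to prove that $s'^3=o(d')$.

The surfaces are of general type by Lemma 3.1. Let $K_0$ be the canonical class of their common minimal model. The Hodge index theorem on $S'$ gives
$$e'^2d'\ge K_0^2\ge K^2=(1+o(1))e^2d.\tag{3.3}$$
In particular $d'\to\infty$.

The number $K_0^2-K^2$ of blown-up points is at most $HK$. Applying (1.1) to both surfaces, we get
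$$d'(d'-5e')\le2K_0^2-12\chi\le d^2.$$
Hence either $e'\ge d'/10$ or $d'\le\sqrt2\,d$. In the second case (3.3) gives $e'\ge e/2$. Since $e^3/d^2\to\infty$, we obtain $e'^3/d'^2\to\infty$ in both cases.

Take $t=\min(s',\lceil\sqrt{d'}\rceil-1)$ in (1.4). Then $t\le2d'/e'$, so $t^3=o(d')$. It follows that $t=s'$ and $s'^3=o(d')$. $\square$

## 4. Threefolds in $\mathbb P^5$

From now on $n=3$. The case not covered by Section 2 is the one in which $s$ is comparable to $\sqrt d$. We begin by showing that two coprime forms of low degree have only a small common divisor on $X$.

**Lemma 4.1.** *Let $A,B$ be coprime forms of degree $t$, with $A|_X\ne0$. If both vanish on an effective divisor $\Gamma\subset X$, then $(\deg\Gamma)^2\le2t^3ed$.*

*Proof.* Let $T$ be the scheme $\{A=B=0\}$. Let $p$ be the blowing up of $\mathbb P^5$ along $X$, with exceptional divisor $E\cong\mathbb P(N)$. Let $\widetilde T$ be the strict transform of the cycle of $T$, and let $G=\widetilde T\cdot E$, an effective $2$-cycle on $E$.

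The coefficient of a surface in $p_*G$ is the Samuel multiplicity of $\mathcal I_X\mathcal O_T$ along it [14, §4.3]. Since $T$ is Cohen–Macaulay, this multiplicity is at least the colength. So $p_*G\ge\Gamma$. Choose a rational subcycle $\sum n_iG_i\le G$ with $n_i>0$, $H^2G_i>0$ and $\sum n_ip_*G_i=\Gamma$.

The class $p^*[X]=dH^2$ is the push-forward of $\xi=D-E|_E$ [14, §6.7]. As $\xi$ is ample,
$$\sum n_i\,\xi HG_i\le\xi HG=dH^3\widetilde T=dt^2.$$
Also $\sum n_iDHG_i=DH\Gamma\le ted$, because $tH-\Gamma$ is effective.

On each $G_i$, the relation $\xi D=\xi^2+dH^2$ and (1.3) give
$$d\,(H^2G_i)^2\le(\xi DG_i)(H^2G_i)\le2(\xi HG_i)(DHG_i).$$
Take square roots, sum, and apply Cauchy–Schwarz. The result is $d(\deg\Gamma)^2\le2\cdot dt^2\cdot ted$. $\square$

**Proposition 4.2.** *Suppose $s\ge\varepsilon\sqrt d$ for a fixed $\varepsilon>0$. Let $L$ be a nef line bundle on $X$ with $\deg L\le3d/2$. Let $\sigma,\tau$ be independent sections of $L$ without common divisor. Then $\sigma/\tau$ is a quotient of two linear forms.*

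*Proof.* By (1.4), $e=O(\sqrt d)$.

We need a simple bound for sections. Let $\mathcal F$ be a bundle on $X$ whose restriction to $C$ has a filtration with semistable quotients of ranks $r_i$ and slopes $d\mu_i$. Then
$$h^0(X,\mathcal F)\le\sum_{k\ge0}(k+1)h^0(C,\mathcal F(-k))\le\frac d6\sum_ir_i(\mu_i+3)_+^3.\tag{4.3}$$
Indeed, a semistable bundle on $C$ of rank $r$ and slope $\mu$ has no sections if $\mu<0$, and at most $r(\mu+1)$ otherwise.

*Step 1: an algebraic relation.* By (4.3), $h^0(j(H+L))=O(dj^3)$. The forms of bidegree $(j,j)$ on $\mathbb P^5\times\mathbb P^1$ span a space of dimension at least $j^6/120$. So there is a relation $\Phi(x;\sigma,\tau)=0$ on $X$ of bidegree $(t,m)$, with
$$t+m=O(d^{1/3}).$$
Choose it with $t+m$ minimal. Then $\Phi$ is irreducible, and $t\ge1$ because $\sigma/\tau$ is not constant. Also $m\ge1$, because $t<s$. The derivative $\partial\Phi/\partial\sigma$ does not vanish identically on $X$. Let $R\in|tH+(m-1)L|$ be its divisor.

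Away from the curve $\sigma=\tau=0$, the graph of $\sigma/\tau$ embeds $X$ in $W=\{\Phi=0\}$. The projection $W\to\mathbb P^5$ is étale at the generic point of $X$. We shall prove that $m=1$.

*Step 2: expansion along $X$.* The forms of bidegree $(k,m-1)$ restrict injectively to $W$. Filter them by their order $\nu$ along $X$. The leading term of a form of order $\nu$ is a rational section of $\operatorname{Sym}^\nu N^*\otimes\mathcal O(kH+(m-1)L)$. Its components in $\operatorname{Sym}^\nu\Omega_{\mathbb P^5}|_X$ are the $\nu$-th derivatives of the form.

Let $z$ be a local coordinate on $\mathbb P^1$ and $\phi(x,z)$ a local equation of $W$. The derivations $\partial_{x_i}$ lift to $W$ as $\partial_{x_i}-(\phi_{x_i}/\phi_z)\partial_z$. By induction, a $\nu$-th derivative of a regular function has denominator $\phi_z^{2\nu}$. In both standard charts of $\mathbb P^1$, the function $\phi_z$ divides $\partial\Phi/\partial\sigma$ on $W$, by Euler's relation.

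The leading term therefore has poles bounded by $2\nu R$ outside a curve, and hence everywhere. Consequently
$$m\binom{k+5}5\le\sum_{\nu\ge0}h^0\big(\operatorname{Sym}^\nu N^*\otimes\mathcal O(kH+(m-1)L+2\nu R)\big).\tag{4.4}$$

By Siu's criterion [22, Theorem 2.2.15], $5H-L$ is big, so $LD^2\le5e^2d$. Lemma 1.5 d) now shows that the summand in (4.4) vanishes unless
$$\nu\le(1+o(1))\,k\,\frac{e^2-d}{ed}+O(1),\tag{4.5}$$
where the error terms are independent of $k$.

*Step 3: the slopes of $N$.* Let $d\lambda_1\le d\lambda_2$ be the Harder–Narasimhan slopes of $N|_C$, so that $\lambda_1+\lambda_2=e$.

If $N$ is slope semistable, the Grauert–Mülich theorem [19, §3.1] gives $\lambda_2-\lambda_1\le1$. Otherwise the destabilizing quotient of $N$ restricts to that of $N|_C$, and Lemma 1.5 b) gives $\lambda_1\ge d/(e+\theta)$.

Pass to a subsequence on which $e,\theta,\lambda_1,\lambda_2$, divided by $\sqrt d$, converge to $\bar e,\bar\theta,a,b$. Since $\bar e^2\ge2$, in either case
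$$\frac1{\bar e+\bar\theta}\le a\le\frac{\bar e}2 .$$
Using $b=\bar e-a$ and Lemma 1.5 c), we obtain
$$ab-\frac12\ \ge\ \frac{\bar e^2-\bar\theta^2-2}{2(\bar e+\bar\theta)^2}\ \ge\ \frac{\sqrt2\,\bar e-2}{2(\bar e+\bar\theta)^2}.\tag{4.6}$$

*Step 4: the count.* The slopes of $\operatorname{Sym}^\nu N^*|_C$, counted with multiplicity, are $-d(i\lambda_1+j\lambda_2)$ with $i+j=\nu$. Also $\deg R/d=o(\sqrt d)$.

Apply (4.3) and (4.5) in (4.4), and substitute $(i,j)=k(x,y)/\sqrt d$. Let first $k\to\infty$ and then $d\to\infty$. This gives
$$\limsup m\ \le\ 20\iint_{\substack{x,y\ge0\\ x+y\le\bar e-1/\bar e}}(1-ax-by)_+^3\,dx\,dy\ \le\ \frac1{ab}.$$
If $\bar e>\sqrt2$, then $1/(ab)<2$ by (4.6). If $\bar e=\sqrt2$, then $\bar\theta=0$ and $a=b=1/\sqrt2$. The region $x+y\le1/\sqrt2$ is then a proper part of the support $x+y\le\sqrt2$, so the second inequality is strict. In both cases $\limsup m<2$, and so $m=1$.

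*Step 5: the degree of the relation.* We now have $\Phi=A\tau-B\sigma$, with $A,B$ coprime of degree $t<s$. On $X$ we can write $A=g\sigma$ and $B=g\tau$, for a non-zero section $g$ of $tH-L$.

If $t\ge2$, the divisor of $g$ has degree at least $td/4$. Lemma 4.1 then gives
$$d\le32te=O(d^{5/6}),$$
which is impossible. Hence $t=1$. $\square$

*Proof of Theorem 0.1.* Suppose there is a sequence of threefolds, each with two different hyperplane systems $\Lambda$ and $\Lambda'$, of degrees $d\ge d'$, with $d\to\infty$. After passing to a subsequence, either $s$ is bounded or $s\to\infty$.

Suppose first that $s$ is bounded. Lemma 3.1 and the Khovanskii–Teissier inequality give
$$(1-o(1))e^3d\le\operatorname{vol}(K)\le D'^3\le e'^3d'.$$
So $e'\ge(1-o(1))d/s$. It follows that $d'\to\infty$, and by (1.4) that $s'$ is bounded. Proposition 3.2 gives $\Lambda=\Lambda'$.

Suppose now that $s\to\infty$, so that $e=o(d)$ by (1.4). The left side of (1.2) does not depend on the embedding. Intersecting its two expressions with $H'$ gives
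$$(d+21)H^2H'-6DHH'=(d'+21-6e')d'\le(d+21)d.$$
By (1.3) on $S$, we have $DHH'\le2e\,H^2H'$. Hence
$$H^2H'\le(1+o(1))d.$$

If $s^2=o(d)$, then $\theta^2\le es=o(e^2)$ by Lemma 1.5 and (1.4). Corollary 2.5 gives $\Lambda=\Lambda'$.

Otherwise $s\ge\varepsilon\sqrt d$ on a subsequence. Apply Proposition 4.2 to a general pencil in $\Lambda'$. It shows that a general member of $\Lambda'$ lies in a hyperplane section, and Lemma 1.6 gives $\Lambda=\Lambda'$.

Every case contradicts $\Lambda\ne\Lambda'$. $\square$

*Remark 4.7.* Dimension three enters through Lemma 1.5 c) and d), through the comparison of curve classes in (1.2), and through Lemma 4.1, where $c_2(N)=dH^2$ is restricted to a divisor. For a surface this relation is a single numerical equation. This is why the argument does not remove the hypothesis $d\ge cs^3$ from Theorem 0.2.
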